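\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\RHom}{RHom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
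\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{On the finite determinacy of unique factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $B$ be a complete local unique factorization domain which contains $\Q$ and is regular in codimension two. We prove that every Noetherian local ring which has the same dimension as $B$, and agrees with $B$ modulo a sufficiently high power of the maximal ideal, is again a unique factorization domain. The singularities of $B$ need not be isolated, and the bound on their codimension is optimal. The proof uses a finite primality theorem for excellent domains that are complete along an arbitrary ideal. By that theorem, a prime element of $R[[t]]$, with $R$ an excellent domain, remains prime under small $t$-adic perturbations. We show that irreducible elements need not remain irreducible, which answers a question of Jones and Paran.
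\end{abstract}

\section{Introduction}\label{sec:intro}

Let $(B,\fm)$ be a complete local unique factorization domain (UFD). Can one tell that $B$ is a UFD from its dimension and a single truncation $B/\fm^N$? Questions of this kind go back to Samuel, who proved in 1956 that an isolated hypersurface singularity is determined up to isomorphism by finitely many terms of its equation \cite{Samuel}. Hironaka, Artin, and Cutkosky--Srinivasan extended this to more general isolated singularities \cite{Hironaka,Artin,CS}. For non-isolated singularities no truncation determines the ring in general, and one asks instead which properties survive a small change of the equations. There are positive results for Hilbert functions and normal cones \cite{MQS,QT} and for $F$-rationality \cite{DS}. Nguyen, Nguyen and Quy \cite{NNQ} treat integrality, reducedness and normality of hypersurfaces in certain factorial rings and complete intersections.

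In factorization theory, finite determinacy has been studied one element at a time. In a complete local domain, an element close to an irreducible element is irreducible, by the strong approximation theorem \cite{Artin,PP}. Jones and Paran \cite[Theorem B]{JP}, extending a result of Bayart, found a non-local counterpart: over a Krull domain $R$, every irreducible $f\in R[[t]]$ is \emph{irreducible modulo $t^n$} for some $n$, meaning that $f$ is not congruent modulo $t^n$ to a product of two non-units. This was the key to their solution of Landweber's problem. They left open whether it holds over every Noetherian domain \cite[\S6]{JP}. (Bayart's problem, also recalled in \cite{JP}, has since been solved by Paran and Vo \cite{PV}.)

In this paper we pass from single elements to the divisor class group of the whole ring. Our main result is the following.

\begin{letterthm}[Theorem \ref{thm:class}]\label{A}
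Let $(B,\fm)$ be a complete normal local domain which contains $\Q$, is regular in codimension two, and has a finitely generated class group. There exists $N$ such that every Noetherian local ring $(B',\fm')$ with
$$\dim B'=\dim B\qquad\text{and}\qquad B'/\fm'^N\cong B/\fm^N$$
is a normal domain whose class group embeds in $\Cl(B)$. In particular, if $B$ is a UFD then so is $B'$.
\end{letterthm}

For example, if a complete intersection $\CC[[x_1,\ldots,x_n]]/(f_1,\ldots,f_c)$ is a UFD and is regular in codimension two, then all sufficiently long Taylor polynomials of the $f_i$ define UFDs. The theorem is false if singularities in codimension two are allowed; see Example \ref{ex:E8}. Strong approximation does not apply directly to this problem, because the failure of unique factorization is not expressed by a fixed finite system of equations. The integer $N$ must work for all divisors of all the rings $B'$ at once.

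The first step is to show that $B'$ is a domain with the same tangent cone as $B$. We prove this in every characteristic and, as in \cite{JP}, without assuming that the rings are local.

\begin{letterthm}[Theorem \ref{thm:prime}]\label{B}
Let $B$ be an excellent domain which is complete with respect to an ideal $I$. There exists $N$ with the following property. Let $B'$ be a Noetherian ring with $\dim B'\geq\dim B$, let $I'$ be an ideal in its Jacobson radical, and let $\varphi\colon B\to B'/I'^N$ be a surjection with $\varphi(I)=I'/I'^N$. Then $B'$ is a domain, and $\varphi$ induces an isomorphism $\gr_IB\to\gr_{I'}B'$.
\end{letterthm}

The point here is that $I$ is arbitrary: strong approximation fails for general ideals, by an example of Spivakovsky \cite{Spivakovsky}. Theorem \ref{B} implies that over an excellent domain every \emph{prime} power series is irreducible modulo a power of $t$. For irreducible power series, the question of Jones and Paran has a negative answer.

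\begin{letterthm}[Theorem \ref{thm:counter}]\label{C}
There exist a two-dimensional finitely generated subring $R\subset\Z[z]$ and an irreducible $f\in R[[t]]$ which is reducible modulo every power of $t$.
\end{letterthm}

To prove Theorem \ref{B}, we show that one Rees valuation of $I$ has a counterpart on $B'$, and then pass from each valuation to its neighbours through two-dimensional regular local rings. Such chains of valuations are familiar from proofs of Izumi's inequality; see \cite{HS}. This is done in \S\ref{sec:approx} and \S\ref{sec:B}. To prove Theorem \ref{A}, we cut $B$ down to a three-dimensional isolated singularity. In \S\ref{sec:slice} we show that a single finite thickening of this slice controls the class group. This is a finite-order version of the Lefschetz method by which Grothendieck proved Samuel's conjecture \cite{SGA2}. In \S\ref{sec:A} we show that $B$ and $B'$ share that thickening. Theorem \ref{C} is proved in \S\ref{sec:C}.

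\section{Preliminaries}\label{sec:prelim}

All rings are commutative and Noetherian, and excellent rings are assumed to have finite Krull dimension. The normalization of a domain $C$ is denoted by $\overline C$. If $I$ lies in the Jacobson radical of $B$, then $\bigcap I^n=0$ and $\dim\gr_IB=\dim B$. We shall use the following known results.

\begin{theorem}\label{known}\leavevmode
\begin{enumerate}
\item \emph{(Grothendieck \cite[XIII, 2.1]{SGA2})} Let $u\neq0$ be a non-unit in a complete local domain. Any two minimal primes of $(u)$ are joined by a chain of such primes, in which consecutive members lie in a common prime of height at most two.
\item \emph{(Lipman \cite{Lipman78}, followed by point blow-ups)} Let $g\neq 0$ be an element of a two-dimensional excellent normal local domain. There is an ideal containing a power of the maximal ideal whose blow-up is regular, and on whose blow-up the zero set of $g$ has strict normal crossings.
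\item \emph{(Flenner \cite{Flenner})} Let $(C,\fm)$ be a local ring containing $\Q$. There exists $x\in\fm$, outside any given finite set of non-maximal primes, such that $x\notin\fp^2C_\fp$ for all primes $\fp\ne\fm$.
\end{enumerate}
\end{theorem}

\begin{definition}
Let $(B,\fm)$ be a complete normal local domain of dimension $s+3$, where $s\geq1$, with a coefficient field $k$ of characteristic zero. A \emph{slice} of $B$ is a sequence $x_1,\ldots,x_s\in\fm$ such that, for $\fa=(x_1,\ldots,x_s)$, the ring $B/\fa$ has dimension three and is regular away from its maximal ideal.
\end{definition}

Given a slice, we write $U$ for the punctured spectrum of $B$, $\cI=\fa\cO_U$, and $U_j\subset U$ for the subscheme defined by $\cI^j$. We put $T=k[[x_1,\ldots,x_s]]$, with maximal ideal $\fn$.

Since $B$ is a catenary domain, at each point of $U_1$ it is regular and the $x_i$ are part of a regular system of parameters. Hence $B$ is flat over $T$ along $U_1$, and there are restriction maps $\Cl(B)\to\Pic(U_j)$. A closed subset of $\Spec B$ which misses $U_1$ has dimension at most $s$. If we write
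$$B=P/J,\qquad P=T[[z_1,\ldots,z_e]],\qquad J=(f_1,\ldots,f_q),$$
then the matrix $\partial f/\partial z$ has rank $\hgt J$ at each point of $U_1$, by the Jacobian criterion \cite[Theorem 30.10]{Matsumura}. We denote by $\Omega_j^\bullet$ the complex of sheaves on $U_j$ obtained from the continuous differential forms of $B/\fa^j$ over $k$.

\begin{theorem}\label{lefschetz}
Let $B$ be equipped with a slice.
\begin{enumerate}
\item If a finite $B/\fa^j$-module $M$ is locally free on $U_j$, then $H^i_\fm(M)$ has finite length for $i\le2$.
\item If $M$ is a finite reflexive $B$-module, then $M=\varprojlim H^0(U_j,M/\fa^jM)$.
\item Every compatible system of line bundles on the $U_j$ comes from a coherent sheaf on $U$.
\item The de Rham cohomology $\mathbb H^2(U_1,\Omega_1^\bullet)$ is finite-dimensional over $k$.
\end{enumerate}
\end{theorem}

Part (1) is Grothendieck's finiteness theorem \cite[VIII]{SGA2}. It implies that the spaces $H^1(U,\cI^i/\cI^j)$ are finite-dimensional. Parts (2) and (3) are the algebraization theorems for an ideal with at most $\dim B-3$ generators; see \cite{Faltings} and \cite{Stacks}. Part (4) is Hartshorne's finiteness theorem for local de Rham cohomology \cite[III, \S2]{Hartshorne}. Hartshorne works with a formal neighbourhood of $U_1$ in a regular ambient scheme. This gives the same groups by the formal Poincar\'e lemma, since $U_1$ is regular.

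\section{An approximation lemma}\label{sec:approx}

In this section $C$ is a domain and $u\in C$ is a non-zero element.

\begin{definition}
An \emph{approximation of $C$ of order $n$} is a ring $C'$ with a non-zero-divisor, also denoted by $u$, together with a surjection $\pi\colon C\to C'/u^nC'$ sending $u$ to $u$. A \emph{lift} of $a\in C$ is an element $a'\in C'$ representing $\pi(a)$. The \emph{support} of $C'$ is the set of primes of $C$ which contain the kernel of $C\to C'/uC'$.
\end{definition}

The primes in the support correspond to the primes of $C'$ containing $u$. Localizing at corresponding primes gives an approximation of the same order, which we call \emph{local}.

\begin{lemma}\label{regular}
Let $C$ be a regular local ring, and let $C'$ be a local approximation of order $n\geq2$ with $\dim C'\geq\dim C$. Then $C'$ is regular, and a regular system of parameters of $C$ lifts to one of $C'$. If $C$ is a discrete valuation ring (DVR), then the hypothesis on the dimension always holds, and $C/u^nC\cong C'/u^nC'$.
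\end{lemma}

\begin{proof}
The lifts generate the maximal ideal $\fm'$ modulo $u^n\in\fm'^2$, so they generate $\fm'$. This gives the first assertion. Since $u\in\fm'$ is a non-zero-divisor, $\dim C'\geq1$. If $C$ is a DVR with uniformizer $x$ and $u=\epsilon x^a$ with $\epsilon$ a unit, then $\epsilon'x'^a\in u+u^nC'$ is an associate of $u$. Hence $C/u^nC$ and $C'/u^nC'$ have the same length.
\end{proof}

An \emph{admissible extension} of $C$ is a ring $C_1=C[b_1/b,\ldots,b_r/b]$, where $b,b_i\in C$, $b\neq0$ and $b_1=u^m$. Given an approximation $C'$, we choose lifts with $b_1'=u^m$ and put
$$C_1'=C'[b_1'/b',\ldots,b_r'/b']\subseteq C'[1/(ub')].$$

\begin{lemma}\label{extension}
There exists $c$, independent of $C'$ and of the lifts, such that if $C'$ has order $n>c$, then $b_i/b\mapsto b_i'/b'$ makes $C_1'$ an approximation of $C_1$ of order $n-c$.
\end{lemma}

\begin{proof}
After inverting $u$, the kernel of $C[Y_1,\ldots,Y_r]\to C_1$ is generated by the elements $bY_i-b_i$, because $bY_1=u^m$ makes $b$ invertible. So there is $c$ such that each of its finitely many generators $G$ satisfies $u^cG=\sum H_i(bY_i-b_i)$. Lifting the coefficients and substituting $Y_i=b_i'/b'$ gives $u^cG'(b_i'/b')\in u^nC_1'$. Now cancel $u^c$.
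\end{proof}

\begin{definition}
Let $V\supseteq C$ be a DVR in which $u$ is not a unit. An approximation $C'$ of order at least $e$ \emph{retains $V$ to order $e$} if there are a DVR $W$, a homomorphism $\psi\colon C'\to W$ with $\psi(u)\ne0$, and an isomorphism $\theta\colon V/u^eV\to W/u^eW$ such that $\theta(a)=\psi(a')$ for all $a\in C$.
\end{definition}

\begin{lemma}\label{retain}
Let $C_1$, $m$ and $c$ be as above, and let $\fp\ni u$ be a prime of $C_1$ such that $V=(C_1)_\fp$ is a DVR. Let $C'$ be an approximation of order $n\geq c+2$.
\begin{enumerate}
\item If $\fp$ is in the support of $C_1'$, then $C'$ retains $V$ to order $n-c$.
\item If $C'$ retains $V$ to an order $e>m$, then $\fp$ is in the support of $C_1'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $W$ be the corresponding localization of $C_1'$ and apply Lemma \ref{regular}.

For (2), choose $w_i\in W$ representing $\theta(b_i/b)$. Then $\psi(b')w_i\equiv\psi(b_i')\pmod{u^e}$. The case $i=1$ shows that $\psi(b')$ divides $u^m$. Hence $\psi(b_i')/\psi(b')\in w_i+u^{e-m}W$ for all $i$, and $\psi$ extends to $C_1'$. The two maps
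$$C_1\to C_1'/uC_1'\to W/uW,\qquad C_1\to V/uV\cong W/uW$$
agree on generators. So the kernel of $C_1\to C_1'/uC_1'$ lies in $uV\cap C_1\subseteq\fp$.
\end{proof}

We call two DVRs $V_1,V_2$ \emph{linked} over $C$ if there is a two-dimensional regular local ring $D$, with regular parameters $x,y$, such that:
\begin{enumerate}
\item $D$ is the localization of an admissible extension of $C$ at a prime;
\item $u$ is an associate of $x^\alpha y^\beta$ with $\alpha,\beta\geq1$;
\item $V_1=D_{(x)}$ and $V_2=D_{(y)}$.
\end{enumerate}

\begin{lemma}\label{propagate}
Let $V_1,V_2$ be linked over $C$. For every $e_2$ there exists $e_1$ such that an approximation of $C$ which retains $V_1$ to order $e_1$ retains $V_2$ to order $e_2$.
\end{lemma}

\begin{proof}
Write $D=(C_1)_\fq$ and $V_i=(C_1)_{\fp_i}$, and let $e_1$ be large. By Lemma \ref{retain}(2), the support of $C_1'$ contains $\fp_1$, hence also $\fq$. Let $D'$ be the resulting local approximation of $D$. Since $D'/uD'$ maps onto $D/(x)$, we have $\dim D'\geq2$. By Lemma \ref{regular}, $D'$ is regular with parameters $x',y'$, and $u$ is an associate of $x'^\alpha y'^\beta$. Thus $(y')$ is a non-maximal prime of $D'$ containing $u$. The corresponding prime of $D$ is non-maximal and contains $y$, so it is $(y)$. Therefore $\fp_2$ is in the support of $C_1'$, and Lemma \ref{retain}(1) applies.
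\end{proof}

\section{Proof of Theorem \ref{B}}\label{sec:B}

Let $B$ be an excellent domain, complete with respect to $I$. Let $\cR=B[u,Iu^{-1}]$ be the extended Rees algebra, so that $\cR/u\cR=\gr_IB$. It is an excellent domain, and $\overline\cR$ is finite over it. Let $\cV$ be the finite set of localizations of $\overline\cR$ at the minimal primes of $u\overline\cR$. These are DVRs.

\begin{lemma}\label{chain}
Any two members of $\cV$ are joined by a finite chain of DVRs in which consecutive members are linked over $\cR$.
\end{lemma}

\begin{proof}
The ring $\overline\cR$ is the extended Rees algebra of the integral closures of the ideals $I^n\overline B$; see \cite[\S5.2]{SH}. So $\overline\cR/u\overline\cR$ is graded in non-negative degrees, and its part of degree zero is a quotient of $\overline B/I\overline B$ by a nilpotent ideal. Since $\overline B$ is an $I$-adically complete domain, this part has no non-trivial idempotents. Hence $\Spec(\overline\cR/u\overline\cR)$ is connected.

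By excellence, the completed local rings of $\overline\cR$ are domains. Applying Theorem \ref{known}(1) to them and contracting, we reduce to two minimal primes of $u\overline\cR$ which lie in a prime $\fq$ of height two.

Choose $0\neq h\in\cR$ with $h\overline\cR\subseteq\cR$. Apply Theorem \ref{known}(2) to $uh\in\overline\cR_\fq$. We obtain the blow-up $X$ of an ideal generated by elements $\gamma_i\in\overline\cR$. The zero set $Z$ of $u$ on $X$ is connected, since it contains the connected closed fibre and each of its components meets that fibre. Our two DVRs are the local rings of two components of $Z$. It remains to show that components which meet give linked DVRs.

Let $D$ be the local ring at a point where two components of $Z$ meet. No other component of the zero set of $uh$ passes through this point, so $h$ divides a power of $u$ in $D$. One of the $\gamma_i$, say $\gamma$, divides all the others in $D$, and it too divides a power of $u$. Put $b=h\gamma\in\cR$ and choose $m$ with $u^m/b\in D$. Let $w_1,\ldots,w_l$ generate $\overline\cR$ over $\cR$. Then
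$$C_1=\cR[\,u^m/b,\ h\gamma_i/b,\ bw_j/b\,]$$
is an admissible extension with $\overline\cR[\gamma_i/\gamma]\subseteq C_1\subseteq D$. Hence $D$ is a localization of $C_1$.
\end{proof}

\begin{proposition}\label{rigid}
There exists $n$ with the following property. If $\cR'$ is an approximation of $\cR$ of order at least $n$ whose support contains a minimal prime of $u\cR$, then $\cR/u\cR\to\cR'/u\cR'$ is an isomorphism.
\end{proposition}

\begin{proof}
There are finitely many minimal primes of $u\cR$, so we may fix the one in the support, say $\fp$. Put $C=\cR_\fp$ and let $C'$ be the corresponding local approximation. Since $\dim C=1$, we can write $\overline C=C[b_1/u^m,\ldots,b_r/u^m]$. This is an admissible extension $C_1$ with $b=b_1=u^m$, and we take $b'=u^m$. Each $b_i$ satisfies an equation
$$b_i^d+a_1u^mb_i^{d-1}+\cdots+a_du^{md}=0,\qquad a_j\in C.$$
The lifts satisfy it modulo $u^n$. If $n\geq md$, we can absorb the error in $a_d'$. Thus $C_1'$ is integral over $C'$, and has a prime containing $u$. By Lemma \ref{retain}(1), $\cR'$ retains a member of $\cV$ to order $n-c$, where $c$ is a constant.

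By the Artin--Rees lemma, there is $e$ with $u^e\overline\cR\cap\cR\subseteq u\cR$. If $n$ is large, Lemmas \ref{propagate} and \ref{chain} show that $\cR'$ retains every $V\in\cV$ to order $e$. An element $a\in\ker\pi$ has $0$ as a lift, so $a\in u^eV$ for all $V\in\cV$. Since $\overline\cR$ is normal, $a\in u^e\overline\cR$, and hence $a\in u\cR$.
\end{proof}

\begin{theorem}\label{thm:prime}
There exists $N$ with the following property. Let $I'$ lie in the Jacobson radical of a ring $B'$ with $\dim B'\geq\dim B$, and let $\varphi\colon B\to B'/I'^N$ be a surjection with $\varphi(I)=I'/I'^N$. Then $\varphi$ induces an isomorphism $\gr_IB\to\gr_{I'}B'$, and $B'$ is a domain.
\end{theorem}

\begin{proof}
Let $I=(a_1,\ldots,a_r)$. Lifts $a_i'$ of the $\varphi(a_i)$ generate $I'$ if $N\geq2$. Put $\cR'=B'[u,I'u^{-1}]$. Present $\cR$ as a quotient of $B[u,X_1,\ldots,X_r]$ by $X_i\mapsto a_i/u$, with $\deg X_i=1$ and $\deg u=-1$. The kernel has finitely many homogeneous generators $G$. Let $c\geq0$ bound their degrees.

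Let $G'$ be obtained from $G$ by lifting its non-zero coefficients. From $G(1,a)=0$ we get $G'(1,a')\in I'^N\subseteq u^N\cR'$. Hence
$$G'(u,a'/u)=u^{-\deg G}G'(1,a')\in u^{N-c}\cR'.$$
So $\cR'$ is an approximation of $\cR$ of order $N-c$, and in particular we have a surjection $\gr_IB\to\gr_{I'}B'$. Since $\dim B'\geq\dim B$, its kernel lies in a minimal prime. For large $N$ it is an isomorphism, by Proposition \ref{rigid}.

Now choose a prime $Q$ of $B'$ with $\dim B'/Q=\dim B'$. The ring $B'/Q$ satisfies the same hypotheses. Hence $\gr_{I'}B'\to\gr_{I'}(B'/Q)$ is an isomorphism, and $Q\subseteq\bigcap I'^j=0$.
\end{proof}

\begin{corollary}\label{cor:prime}
Let $R$ be an excellent domain and let $f\in R[[t]]$ be prime. There exists $N$ such that every $g\equiv f\pmod{t^N}$ is prime. In particular, $f$ is irreducible modulo $t^N$.
\end{corollary}

\begin{proof}
If the constant term $f_0$ is zero, then $f$ is an associate of $t$, and so is $g$ for $N\geq2$. Otherwise $t$ is a non-zero-divisor in both $B=R[[t]]/(f)$ and $B'=R[[t]]/(g)$, and both rings have dimension $\dim R/(f_0)+1$. The ring $R[[t]]$ is excellent by Gabber's theorem \cite{KS}. Apply Theorem \ref{thm:prime} with $I=(t)$.
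\end{proof}

\section{Line bundles on a slice}\label{sec:slice}

In this section $B$ is equipped with a slice, and we use the notation of \S\ref{sec:prelim}. For $j\geq i\geq1$, the exponential identifies $\cI^i/\cI^j$ with the kernel of $\cO_{U_j}^\times\to\cO_{U_i}^\times$. This gives exact sequences
\begin{equation}\label{exp}
H^0(\cO^\times_{U_i})\to H^1(\cI^i/\cI^j)\to\Pic(U_j)\to\Pic(U_i)\to H^2(\cI^i/\cI^j),
\end{equation}
which are compatible as $i$ and $j$ vary.

\begin{lemma}\label{limit}\leavevmode
\begin{enumerate}
\item Let $M$ be a reflexive $B$-module of rank one. For large $j$, every section of $M$ over $U_j$ agrees on $U_1$ with an element of $M$.
\item The map $\Cl(B)\to\varprojlim\Pic(U_j)$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
The cokernel $Q_j$ of $M\to H^0(U_j,M/\fa^jM)$ is $H^1_\fm(M/\fa^jM)$, which has finite length. The images of $M$ form a surjective system, so Theorem \ref{lefschetz}(2) gives $\varprojlim Q_j=0$. Hence $Q_j\to Q_1$ is zero for large $j$. This proves (1).

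If $M$ is trivial on every $U_j$, then by (1) some element of $M$ generates it along $U_1$. The divisor of this element misses $U_1$, so it is zero for reasons of dimension, and $M$ is free. Thus the map in (2) is injective. It is surjective by Theorem \ref{lefschetz}(3), since the coherent sheaf obtained there is invertible near $U_1$.
\end{proof}

The next lemma uses the classical fact that in characteristic zero the obstruction to deforming a line bundle depends linearly on its Chern class; compare \cite{Bloch}.

\begin{lemma}\label{ML}
For every $\ell$ there exists $n\geq\ell$ such that $\Pic(U_n)$ and $\Cl(B)$ have the same image in $\Pic(U_\ell)$.
\end{lemma}

\begin{proof}
By Lemma \ref{limit}(2), it suffices to show that the system $\Pic(U_j)$ satisfies the Mittag-Leffler condition. By \eqref{exp}, the kernels of the maps $\Pic(U_j)\to\Pic(U_1)$ form a quotient of a system of finite-dimensional vector spaces, so they satisfy it. It remains to show that the images $G_j\subseteq\Pic(U_1)$ stabilize.

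We claim that the kernel $\mathcal N$ of $\Omega_j^\bullet\to\Omega_1^\bullet$ is acyclic. It is the nilpotent ideal generated by the $x_i$ and the $dx_i$. Near each point of $U_1$, the $dx_i$ are part of a basis of the continuous differentials of $B$. Choose local derivations $\partial_i$ with $\partial_i(x_l)=\delta_{il}$, and let $\iota$ be contraction with $\sum x_i\partial_i$. Then $\iota$ maps $\Omega_j^\bullet$ into $\mathcal N$. The derivation $d\iota+\iota d$ also maps $\Omega_j^\bullet$ into $\mathcal N$, and fixes the $x_i$ and the $dx_i$. Hence it acts on $\mathcal N^a/\mathcal N^{a+1}$ as multiplication by $a$. On $\mathcal N$ it is therefore both invertible and homotopic to zero, which proves the claim.

Let $Z_j\subseteq\Omega^1_j$ be the sheaf of closed forms. By the claim, the sequence
$$0\to\cI/\cI^j\xrightarrow{\ d\ }Z_j\to Z_1\to0$$
is exact. Let $\delta_j\colon H^1(Z_1)\to H^2(\cI/\cI^j)$ be its connecting map, which is $k$-linear. The logarithmic derivative maps the sequence $0\to\cI/\cI^j\to\cO^\times_{U_j}\to\cO_{U_1}^\times\to0$ to this one, and is the identity on the first term. Hence $G_j$ is the preimage of $\ker\delta_j$ under $d\log\colon\Pic(U_1)\to H^1(Z_1)$.

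Now $Z_1$ is the lowest cohomology sheaf of $\Omega_1^{\geq1}$, so $H^1(Z_1)$ embeds in $\mathbb H^2(\Omega_1^{\geq1})$. The exact sequence
$$H^1(\cO_{U_1})\to\mathbb H^2(\Omega_1^{\geq1})\to\mathbb H^2(\Omega_1^\bullet)$$
and Theorem \ref{lefschetz} show that this space is finite-dimensional. So the descending chain of subspaces $\ker\delta_j$ stabilizes, and hence so does $G_j$.
\end{proof}

For a $T$-module $M$ of finite length, put $\Phi(M)=H^1(U,\cO_U\otimes_TM)$. By flatness, $\Phi(\fn^i/\fn^j)=H^1(\cI^i/\cI^j)$.

\begin{lemma}\label{uniform}
Suppose that $\Cl(B)$ is finitely generated. There exists $r\geq1$ such that for all $j>r$ the natural map $\Phi(\fn^j/\fn^{j+r})\to\Phi(\fn^{j-r}/\fn^{j+1})$ is zero.
\end{lemma}

\begin{proof}
We first construct a bounded complex $K$ of finite free $T$-modules with $\Phi(M)\cong H^2(K\otimes_TM)$, naturally in $M$. Let $\omega^\bullet$ be the normalized dualizing complex of $B$, let $\omega$ be the canonical module, and let $E$ be the cone of $\omega[s+3]\to\omega^\bullet$. The cohomology of $E$ is supported on the non-Cohen--Macaulay locus, which misses $U_1$. It is therefore finite over $T$, so $E$ is a perfect complex over $T$.

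By flatness along $U_1$ we have $\Phi(M)=H^2_\fm(B\otimes_T^{\mathbf L}M)$. By local duality over $B$, this finite-dimensional space is dual to $H^{-2}\RHom_T(M,\omega^\bullet)$. Since $T$ has global dimension $s$, the complex $\RHom_T(M,\omega[s+3])$ has no cohomology above degree $-3$. So we may replace $\omega^\bullet$ by $E$. Local duality over $T$ now shows that $K=\RHom_T(E,T)[s]$ has the required property.

Next we show that $H^2(K)=\varprojlim H^1(\cO_{U_j})$ has finite length. Choose $i$ such that Lemma \ref{limit}(1) applies to sections of $B$ over $U_i$. It suffices to show that $H^2(K)\to H^1(\cO_{U_i})$ is injective. Inverse limits are exact on finite-dimensional spaces, so an element $\eta$ of the kernel comes from some
$$(\xi_j)\in\varprojlim_jH^1(\cI^i/\cI^j).$$
This limit is a $\Q$-vector space, so its map to the finitely generated group $\Cl(B)=\varprojlim\Pic(U_j)$ is zero. By \eqref{exp}, each $\xi_j$ comes from a unit on $U_i$. The restriction of this unit to $U_1$ lifts to $B$, and hence to a unit on $U_j$. So $\xi_j$ maps to zero in $H^1(\cI/\cI^j)$. Thus $\eta=0$.

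Since $H^2(K)$ has finite length, the Artin--Rees lemma gives $r$ such that for all $j>r$,
$$dK^2\cap\fn^{j+r}K^3\subseteq d(\fn^{j+1}K^2),\qquad \ker d\cap\fn^jK^2\subseteq d(\fn^{j-r}K^1).$$
A class in $\Phi(\fn^j/\fn^{j+r})$ is represented by $v\in\fn^jK^2$ with $dv\in\fn^{j+r}K^3$. By the first inclusion, $v$ is congruent to a cocycle modulo $\fn^{j+1}$. By the second, that cocycle lies in $d(\fn^{j-r}K^1)$.
\end{proof}

\begin{proposition}\label{finiteorder}
Suppose that $\Cl(B)$ is finitely generated. There exists $n$ with the following property. If $B'$ is a complete normal local domain with coefficient field $k$ and a slice of length $s$, and if $U_n'\cong U_n$ as $T$-schemes, then $\Cl(B')$ embeds in $\Cl(B)$.
\end{proposition}

\begin{proof}
Let $r$ be given by Lemma \ref{uniform}, put $\ell=r+1$, and let $n$ be given by Lemma \ref{ML}. Both modules in Lemma \ref{uniform} are killed by $\fn^n$, for every $j$. On such modules the functor $\Phi$ depends only on the $T$-scheme $U_n$. Hence the conclusion of Lemma \ref{uniform} holds for $B'$ as well, with the same $r$.

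We claim that $\Cl(B')\to\Pic(U'_\ell)$ is injective. Suppose that a class is trivial on $U_j'$, where $j\geq\ell$. By \eqref{exp}, its restriction to $U'_{j+r}$ comes from $H^1(\cI'^j/\cI'^{j+r})$. The map from this group to $\Pic(U'_{j+1})$ factors through $H^1(\cI'^{j-r}/\cI'^{j+1})$, so it is zero. Thus the class is trivial on $U'_{j+1}$. The claim follows by induction and Lemma \ref{limit}(2).

The same argument applies to $B$. So both class groups embed in $\Pic(U_\ell)\cong\Pic(U'_\ell)$. The image of $\Cl(B')$ lies in the image of $\Pic(U_n)$, which is the image of $\Cl(B)$.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{sec:A}

Let $B$ be a complete normal local domain which contains $\Q$ and is regular in codimension two, and fix a coefficient field $k$. Suppose that $\dim B=s+3\geq4$. The singular locus has dimension at most $s$. We apply Theorem \ref{known}(3) $s$ times, each time avoiding the minimal primes and the non-maximal generic points of the singular locus. This produces a slice. If $\dim B\le3$, then $U$ is regular, and we put $s=0$, $T=k$ and $U_j=U$.

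In both cases write $B=P/J$ as in \S\ref{sec:prelim}. In the next two lemmas, $\fm$ is the maximal ideal of $P$, and $(F_\bullet,d_\bullet)$ is a minimal free resolution of $B$ over $P$.

For a submodule $M$ of a finite free module $F$, let $\ini(M)\subseteq\gr_\fm F$ be its module of initial forms. Nested submodules with the same initial module are equal. If $\ini(M)$ is generated in degrees at most $c$, then $M\cap\fm^jF\subseteq\fm^{j-c}M$ for all $j\geq c$, and $M\subseteq M'+\fm^{c+1}F$ implies $\ini(M)\subseteq\ini(M')$. The following lemma is a variant of Eisenbud's results on approximations of complexes \cite{Eisenbud}.

\begin{lemma}\label{resolution}
For every $m$ there exists $N$ such that if $J\subseteq J'+\fm^N$ and $\ini(J')=\ini(J)$, then $P/J'$ has a resolution $(F_\bullet,d'_\bullet)$ with $d_i'\equiv d_i\pmod{\fm^m}$, and $P/J'$ satisfies $(S_2)$.
\end{lemma}

\begin{proof}
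Let $c$ bound the degrees of the generators of all the modules $\ini(\im d_i)$. Choose $d_1'\equiv d_1\pmod{\fm^N}$ with entries in $J'$. Then $\ini(J)\subseteq\ini(\im d_1')\subseteq\ini(J')$, so $\im d_1'=J'$.

Suppose that $d_i'\equiv d_i\pmod{\fm^a}$, where $a>2c$, and that $\ini(\im d_i')=\ini(\im d_i)$. If $v\in\ker d_i$, then $d_i'v\in\im d_i'\cap\fm^aF_{i-1}\subseteq d_i'(\fm^{a-c}F_i)$. Hence there is $d'_{i+1}\equiv d_{i+1}\pmod{\fm^{a-c}}$ with $d_i'd_{i+1}'=0$. Exchanging the roles of $d_i$ and $d_i'$, we get $\ker d_i'\cap\fm^jF_i\subseteq\ker d_i+\fm^{j+a-c}F_i$ for all $j$. Therefore
$$\ini(\ker d_i')\subseteq\ini(\ker d_i)=\ini(\im d_{i+1})\subseteq\ini(\im d'_{i+1})\subseteq\ini(\ker d_i').$$
So equality holds throughout, and $\ker d_i'=\im d'_{i+1}$. Since $F_\bullet$ is finite, induction gives the resolution.

The primes $Q$ at which $B$ has projective dimension at least $i$ form the zero set of the ideal $I_i$ of minors of $d_i$ of size $\operatorname{rank}d_i$. Define $I_i'$ in the same way for $P/J'$. The ranks agree, as both complexes are resolutions with the same terms. For $i>\hgt J$ we have $\hgt I_i\geq i+2$, by the Auslander--Buchsbaum formula and the condition $(S_2)$ for $B$. We may assume that $m$ is so large that $\ini(I_i)\subseteq\ini(I_i')$, and then $\hgt I_i'\geq\hgt I_i$. Also $\hgt J'=\hgt J$. Hence every localization of $P/J'$ is Cohen--Macaulay or has depth at least two.
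\end{proof}

The next lemma is the Newton iteration used for isolated singularities \cite{Hironaka,Artin,CS}, carried out over the base $T/\fn^n$. Write $f$ for the row $d_1$ and $\rho$ for the matrix $d_2$.

\begin{lemma}\label{newton}
Fix $n$ and put $P_n=P/\fn^nP$. There exists $m$ such that if $f',\rho'$ are matrices over $P_n$ with $(f',\rho')\equiv(f,\rho)\pmod{\fm^m}$ and $f'\rho'=0$, then $P_n/(f')\cong P_n/(f)$ as $T$-algebras.
\end{lemma}

\begin{proof}
For $\xi\in P_n^e$ put $\partial_\xi=\sum\xi_i\,\partial/\partial z_i$. Consider the three-term complex of finite free $P_n$-modules with maps
$$\alpha(\xi,a,b)=(\partial_\xi f+fa,\ \partial_\xi\rho-a\rho+\rho b),\qquad\beta(\epsilon,\sigma)=\epsilon\rho+f\sigma,$$
where $a,b$ are square matrices and $\epsilon,\sigma$ have the shapes of $f,\rho$.

We claim that it is exact in the middle at each non-maximal prime. At such a prime the columns of $\rho$ generate all relations among the entries of $f$, by flatness along $U_1$. Let $\beta(\epsilon,\sigma)=0$. Then $f_i\mapsto\epsilon_i$ defines a homomorphism $(f)\to P_n/(f)$. On $U_1$, the ideal $(f)$ is locally generated by $\hgt J$ elements and $\partial f/\partial z$ has rank $\hgt J$, so this homomorphism is induced by some $\partial_\xi$. Outside $U_1$ its target is zero. In both cases $\epsilon=\partial_\xi f+fa$ for some $\xi,a$. Subtracting $\alpha(\xi,a,0)$, we may assume that $\epsilon=0$. Then $f\sigma=0$, so $\sigma=\rho b$ for some $b$. This proves the claim.

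Thus $\ker\beta/\im\alpha$ has finite length. Put $(\epsilon,\sigma)=(f'-f,\rho'-\rho)$. Then $\beta(\epsilon,\sigma)=-\epsilon\sigma\equiv0\pmod{\fm^{2m}}$. By the Artin--Rees lemma there is $c\geq1$, depending only on $\alpha$ and $\beta$, such that for $m>2c$ we can write
$$(\epsilon,\sigma)\equiv\alpha(\xi,a,b)\pmod{\fm^{2m-c}},\qquad(\xi,a,b)\equiv0\pmod{\fm^{m-c}}.$$
Replace $(f',\rho')$ by
$$\big(f'(z-\xi)\,(1-a),\ \ (1-a)^{-1}\rho'(z-\xi)\,(1-b)\big).$$
The product of the new pair is still zero, and the ideal $(f')$ has changed by a $T$-automorphism of $P_n$. By Taylor's formula, the new pair is congruent to $(f,\rho)$ modulo $\fm^{2m-2c}$, and $2m-2c>m$. Repeating this step, we obtain in the limit a $T$-automorphism of $P_n$ which carries $(f')$ to $(f)$.
\end{proof}

\begin{theorem}\label{thm:class}
Let $(B,\fm)$ be as above, and suppose that $\Cl(B)$ is finitely generated. There exists $N$ such that every local ring $(B',\fm')$ with $\dim B'=\dim B$ and $B'/\fm'^N\cong B/\fm^N$ is a normal domain whose class group embeds in $\Cl(B)$.
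\end{theorem}

\begin{proof}
If the completion of $B'$ is a normal domain, then so is $B'$, and $\Cl(B')$ embeds in the class group of the completion. So we may assume that $B'$ is complete. Since $k$ is formally smooth over $\Q$, the map $P\to B'/\fm'^N$ lifts to a surjection $P\to B'$. Its kernel $J'$ satisfies $J\subseteq J'+\fm_P^N$. For large $N$, Theorem \ref{thm:prime} shows that $B'$ is a domain and that $\ini(J')=\ini(J)$.

If $\dim B\le3$, then Lemmas \ref{resolution} and \ref{newton} give $B'\cong B$ for large $N$. Suppose that $\dim B\geq4$, and let $n$ be given by Proposition \ref{finiteorder}. For large $N$, the same lemmas show that $B'$ satisfies $(S_2)$ and that
$$B'/\fn^nB'\cong B/\fn^nB$$
as $T$-algebras. In particular, $B'/\fn B'$ has dimension three and is regular away from its maximal ideal. As $B'$ is a catenary domain of dimension $s+3$, it is regular along the punctured spectrum of $B'/\fn B'$. So its singular locus has dimension at most $s$. By Serre's criterion $B'$ is normal, and $x_1,\ldots,x_s$ is a slice of it. Now Proposition \ref{finiteorder} applies.
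\end{proof}

Regularity in codimension two cannot be omitted, even for hypersurfaces.

\begin{example}\label{ex:E8}
The ring $B=\CC[[x,y,z,t]]/(x^2+y^3+z^5)$ is a power series ring over the factorial rational singularity $E_8$, and is a UFD \cite{Danilov,Lipman75}. For $n\geq1$ put
$$B'=\CC[[x,y,z,t]]\big/\big(x^2+y^3+z^5-\tfrac14t^{6n}z^4\big).$$
The substitution $x=w^3-\frac12t^{5n}w^2$, $y=-w^2$, $z=t^nw$ maps $B'$ onto the ring $\CC[[t,w^2,w^3,t^nw]]$. This ring has colength $n$ in $\CC[[t,w]]$, so it has dimension two and depth one. Since $B'$ is Cohen--Macaulay of dimension three, the kernel is a prime of height one which is not principal. Thus $B'$ is not a UFD for any $n$.
\end{example}

\section{The finite irreducibility problem over Noetherian domains}\label{sec:C}

We now show that ``prime'' cannot be replaced by ``irreducible'' in Corollary \ref{cor:prime}. We start from a system of equations for which strong approximation fails, in the spirit of \cite{Spivakovsky}, and encode it as a factorization problem. Let $X=(X_1,\ldots,X_5)$, write $Y=X_1+3X_2$, and put
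$$Q(X)=(X_1^2,\ X_1X_3,\ X_1X_4-X_3Y,\ X_5^2-X_4Y),\qquad c=(1,\ 1+t,\ 0,\ 0).$$

\begin{lemma}\label{system}
The system $Q(X)=c$ is solvable in $\Z[[t]]$ modulo every power of $t$, but has no solution in $\Z[[t]]$.
\end{lemma}

\begin{proof}
Modulo $t^n$, take $X_1=1$ and $X_2=(4^n-1)/3$, so that $Y=4^n$. Take $X_3=1+t$ and $X_4=4^n(1+t)$, and let $X_5$ consist of the first $n$ terms of $4^n\sqrt{1+t}$, whose coefficients are integers.

An exact solution has $X_1=\pm1$, hence $Y\neq0$ and $X_5^2=(1+t)Y^2$. Since $\Z[[t]]$ is integrally closed, it would contain $\sqrt{1+t}=1+t/2+\cdots$, which it does not.
\end{proof}

\begin{theorem}\label{thm:counter}
There exist a two-dimensional finitely generated subring $R\subset\Z[z]$ and an irreducible $f\in R[[t]]$ which is reducible modulo every power of $t$.
\end{theorem}

\begin{proof}
Put $(y_1,\ldots,y_5)=(z^{66},z^{68},z^{72},z^{80},z^{96})$ and $m=193$. The monomials $1$, $y_i$ and $y_iy_j$ with $i\le j$ are distinct and have degree less than $m$, while $z^m$ divides every product of three of the $y_i$. Let $E_1$ be the $\Z$-span of the $y_i$, and $E_2$ that of the $y_iy_j$. Let $\lambda\colon E_2\to\Z^4$ be the linear map determined by the identity
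$$\lambda(\xi^2)=2Q(X),\qquad\text{where }\xi=\sum X_iy_i.$$
We apply $\lambda$ to power series coefficientwise. A solution of the system modulo $t^2$ gives $w\in E_2+E_2t$ with $\lambda(w)=2c$. Define
$$L=\Z+E_1+\ker\lambda+z^m\Z[z],\qquad R=\Z+z^mL,\qquad f=z^{2m}(1-t^2w).$$
Since $z^{2m}\Z[z]\subseteq z^mL$, the group $R$ is a ring, and $f$ is a non-unit of $R[[t]]$. The ring $R$ is finite over $\Z[z^{2m}]$, so it is finitely generated and has dimension two.

Let $X$ solve the system modulo $t^n$. In $\Z[z][[t]]$ put $\alpha=1+t\xi$ and $\beta=(1-t^2w)/\alpha$. Then
$$\beta\equiv1-t\xi+t^2(\xi^2-w)\pmod{z^m},$$
so the first $n$ coefficients of $\beta$ lie in $L$. If $\beta^*$ denotes the corresponding truncation, then $f\equiv(z^m\alpha)(z^m\beta^*)\pmod{t^n}$, and both factors are non-units of $R[[t]]$.

Now suppose that $f=gh$ with $g,h$ non-units of $R[[t]]$. In $\Z[z][[t]]$ the element $z$ is prime and $1-t^2w$ is a unit. Hence $g=z^i\alpha$ and $h=z^{2m-i}\beta$, where $\alpha,\beta$ are units with $\alpha\beta=1-t^2w$. The constant terms $\pm z^i$ and $\pm z^{2m-i}$ are non-units of $R$, which forces $i=m$. So $\alpha,\beta\in L[[t]]$.

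Multiplying by units of $\Z[[t]]$, we may assume that $\alpha\equiv\beta\equiv1\pmod z$. Comparing the components in $E_1$ of $\alpha\beta=1-t^2w$, we find $X\in\Z[[t]]^5$ and $\alpha_2,\beta_2\in(\ker\lambda)[[t]]$ with
$$\alpha\equiv1+t\xi+\alpha_2,\qquad\beta\equiv1-t\xi+\beta_2\pmod{z^m}.$$
Comparing the components in $E_2$ gives $\alpha_2+\beta_2-t^2\xi^2=-t^2w$. Applying $\lambda$, we get $Q(X)=c$, contrary to Lemma \ref{system}.
\end{proof}

Theorem \ref{B} holds in every characteristic and along every ideal, whereas we have proved Theorem \ref{A} only for local rings containing $\Q$. Characteristic zero is used in an essential way in Lemma \ref{ML}. We do not know whether Theorem \ref{A} holds in positive or mixed characteristic, or whether it extends to non-local rings that are complete along an ideal.

\end{document}
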